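\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,mdframed,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{{\rm d}}
\newcommand{\om}{\omega}
\newcommand{\tom}{\tilde\omega}
\newcommand{\ti}{\tilde\imath}
\newcommand{\tx}{\tilde x}

\begin{document}

\title{The exact condition for global stability of an islanded synchronous generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A synchronous generator with constant field current that feeds a linear load
is the simplest power system in which the electromagnetic transients are
retained. The known conditions for its global stability are only sufficient.
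We show that, for any passive linear load, this system is globally
asymptotically stable if and only if it has exactly one equilibrium point.
Thus, global stability can be read from the steady-state torque curve, and it
does not depend on the inertia. For a series RL load we also treat the case of
several equilibrium points: every trajectory converges, for all parameter
values, and we give explicit subsets of the regions of attraction. This second
result cannot be extended to all passive loads, since a parallel RL load can
sustain periodic oscillations of the speed. Both stability proofs use the curve
traced by the electrical steady state when the rotor speed is frozen. The
chords of this curve form the frequency response in the
Kalman-Yakubovich-Popov lemma. For a series RL load the curve is a circle, and
a Lyapunov function is obtained by minimizing a weighted distance to it. No
separation of time scales is needed.
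\end{abstract}

\begin{IEEEkeywords}
Synchronous generator, synchronverter, islanded operation, global stability,
Park transformation, Kalman-Yakubovich-Popov lemma, Lyapunov function.
\end{IEEEkeywords}

\section{Introduction}\label{sec1}

\IEEEPARstart{A}{n} island of the power grid is often supplied by a single
synchronous generator (SG), or by an inverter that emulates one, such as a
synchronverter \cite{Zhong}. There is then no infinite bus to impose the
frequency. The rotor speed is determined by the balance between the prime
mover torque and the electric torque, and the latter depends on the speed
through the dynamics of the stator and of the load. One would like to know
when this system returns to its operating point after an arbitrary
disturbance.

This question is the starting point of the stability theory of power networks
based on first-principles models, see for instance
\cite{Fiaz,Caliskan,Schaft,Monshizadeh}. These papers derive sufficient
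conditions for global stability, mostly by using the stored energy, shifted to
the equilibrium point, as a Lyapunov function. The closest work to ours is
\cite{Caliskan}, together with the recent paper \cite{Khoda}. The latter
studies the equilibrium points of one and two machines and, for one machine,
gives energy-based sufficient conditions for global stability. The same
equations, with a series RL circuit and a constant torque, describe an
induction motor. In this setting Leonov and coworkers proved that bounded
trajectories converge if the inertia is large enough, see \cite{Leonov}.
Sufficient conditions for the related problem of an SG on an infinite bus are
in \cite{Barabanov,Natarajan}. To our knowledge, no necessary and sufficient
condition for the global stability of an islanded SG is known, even for a
resistive load. Nor is it known in general what the trajectories do when there
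are several equilibrium points.

This paper answers both questions for a round rotor machine with constant field
current. (Some of the papers cited above allow rotor circuit dynamics or
several machines, which we do not.) We prove the following:
\begin{itemize}
\item For any passive linear load, global asymptotic stability (GAS) is
equivalent to the uniqueness of the equilibrium point (Theorem~\ref{thm:A}).
\item For a series RL load, in particular for a resistor, every trajectory
converges to an equilibrium point, whatever the parameters
(Theorem~\ref{thm:B}).
\item For a parallel RL load, periodic oscillations of the speed are possible
(Proposition~\ref{prop:C}).
\end{itemize}

Our approach comes from the study of grid-connected synchronverters by
Lorenzetti, Kustanovich, Shivratri and Weiss \cite{LKSW}. They freeze one
scalar state, the field current, and show that the equilibrium points of the
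remaining subsystem move on a circle in the power plane. They then deduce
stability from the monotonicity of a steady-state map along this circle,
provided that the frozen state is slow. We freeze the rotor speed instead. The
new observation is that the resulting curve of steady states determines the
global behaviour even if the speed is not slow. We also use the
Kalman-Yakubovich-Popov (KYP) lemma. The Lyapunov function in
Sect.~\ref{sec5} combines the composite functions of singular perturbation
theory \cite{Saberi} with a minimization in the style of the Moreau envelope
\cite{Moreau}.

The model is derived in Sect.~\ref{sec2}, and its equilibrium points are
studied in Sect.~\ref{sec3}. In Sect.~\ref{sec4} we prove the criterion for
GAS. Sect.~\ref{sec5} concerns series RL loads and Sect.~\ref{sec6} parallel
RL loads. Finally, Sect.~\ref{sec7} contains two numerical examples.

\section{Modelling the islanded generator}\label{sec2}

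We follow the sign conventions of \cite{LKSW}. Let $\theta$ be the rotor angle
and $\om=\dot\theta$. The field current $i_f$ is constant, and we put
$\lambda=mi_f>0$, where $m$ is $\sqrt{3/2}$ times the peak mutual inductance
between the rotor and a stator winding. If a three phase signal has the Park
coordinates $f_d,f_q$, we represent it by the complex number $-f_q+jf_d$. Then
the internal voltage is $e=\lambda\om$ and the electric torque is
$T_e=\lambda\re i$, where $i$ is the stator current.

The stator has inductance $L_s>0$ and resistance $R_s>0$. It feeds a balanced
linear load with the rational impedance $Z_L$ per phase. Thus, the admittance
seen by $e$ is
$$Y(s)=\frac{1}{L_ss+R_s+Z_L(s)}=C(sI-A)^{-1}B,$$
where $(A,B,C)$ is a real minimal realization of order $n$. If the load is
passive, then $Y$ is strictly proper and $|Y|\le1/R_s$ on the right
half-plane, so that $A$ is Hurwitz. We apply the Park transformation to the
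three copies of this realization. We omit the zero sequence components, which
are not excited and produce no torque. Adding the swing equation, we obtain
\begin{equation}\label{eq:model}
\begin{aligned}
\dot x&=(A-j\om I)x+\lambda\om B,\\
J\dot\om&=T-D\om-\lambda\re(Cx),
\end{aligned}
\end{equation}
with the state $z=(x,\om)\in\C^n\times\R$ and with $i=Cx$. Here $J$ is the
inertia, $D$ accounts for friction and frequency droop, and $T$ is a constant
torque.

\begin{mdframed}
\begin{assumption}\label{ass1}
We have $J,D,\lambda>0$ and $T\in\R$. The matrix $A$ is Hurwitz and $(A,B)$ is
controllable.
\end{assumption}
\end{mdframed}

Passivity will not be used beyond this assumption.

For a {\em series RL load}, let $L,R>0$ be the total inductance and resistance
of the stator and the load, and denote $p=R/L$. Then $n=1$, $A=-p$, $B=1/L$,
$C=1$, and \eqref{eq:model} becomes
\begin{equation}\label{eq:RL}
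\begin{aligned}
L\frac{\dd i}{\dd t}&=-(R+j\om L)i+\lambda\om,\\
J\dot\om&=T_m(\om)-\lambda\re i,
\end{aligned}
\end{equation}
with $T_m(\om)=T-D\om$. These are the current and speed equations of
\cite{LKSW} with the grid voltage set to zero. In Sect.~\ref{sec5} we allow
also nonlinear functions $T_m$.

\section{Equilibrium points of the islanded generator}\label{sec3}

In this section we study the steady states of the electrical subsystem when
the speed is frozen at a value $w\in\R$.

{\bf Notation.} The frozen steady state, and the corresponding electric
torque, are
$$\Xi(w)=\lambda w(jwI-A)^{-1}B,\qquad h(w)=\lambda^2w\re Y(jw).$$
Note that $h(w)=\lambda\re(C\Xi(w))$. We denote
$$F(w)=h(w)+Dw-T,\qquad b(w)=\lambda B-j\Xi(w).$$
For $\alpha,\beta\in\C$ we write $\langle\alpha,\beta\rangle=\re(\bar\alpha\beta)$.

The equilibrium points of \eqref{eq:model} are the points $(\Xi(w),w)$ with
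$F(w)=0$. Since $h$ is rational and bounded, we have $F(w)\to\pm\infty$ as
$w\to\pm\infty$. Hence, there is at least one equilibrium point, and there are
finitely many.

For any constant $w$, the deviations $\tx=x-\Xi(w)$ and $\tom=\om-w$ satisfy
\begin{equation}\label{eq:err}
\begin{aligned}
\dot{\tx}&=(A-j\om I)\tx+b(w)\tom,\\
J\dot{\tom}&=-F(w)-D\tom-\lambda\re(C\tx).
\end{aligned}
\end{equation}
In the stationary frame the first equation is linear:
\begin{equation}\label{eq:stat}
\dot\zeta=A\zeta+b(w)u,\quad\text{where}\quad
\zeta=e^{j\theta}\tx,\ \ u=e^{j\theta}\tom.
\end{equation}
Since $A$ is Hurwitz, there is a $c>0$ (depending on $w$) such that
\begin{equation}\label{eq:iss}
\|\tx(t)\|\le c\Big(\|\tx(0)\|+\sup_{0\le\tau\le t}|\tom(\tau)|\Big).
\end{equation}
By Gronwall's inequality, all the trajectories exist for all $t\ge0$.

\begin{proposition}\label{prop:chord}
Let Assumption~\ref{ass1} hold. For every $w\in\R$ the pair $(A,b(w))$ is
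controllable, and for every $\nu\in\R$,
\begin{equation}\label{eq:chord}
\Xi(\nu)-\Xi(w)=(\nu-w)(j\nu I-A)^{-1}b(w).
\end{equation}
In particular, if $F(w_e)=0$, then $F(\nu)=(\nu-w_e)\mu(\nu)$, where
\begin{equation}\label{eq:mu}
\mu(\nu)=D+\lambda\re\big[C(j\nu I-A)^{-1}b(w_e)\big].
\end{equation}
\end{proposition}

{\it Proof.} We have $b(w)=-\lambda A(jwI-A)^{-1}B$. The matrix multiplying
$B$ is invertible and commutes with $A$, so that controllability is preserved.
To get \eqref{eq:chord}, we subtract
$$(j\nu I-A)\Xi(w)=\lambda wB+j(\nu-w)\Xi(w)$$
from $(j\nu I-A)\Xi(\nu)=\lambda\nu B$. Applying $\lambda\re(C\,\cdot\,)$ to
\eqref{eq:chord} gives the last statement. \hfill$\blacksquare$

\begin{remark}
The right-hand side of \eqref{eq:chord} contains the frequency response of
\eqref{eq:stat} at the frequency $\nu$, while the left-hand side is a chord of
the curve $\Xi$. Thus, every real frequency, positive or negative, is also a
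speed at which the rotor can be frozen.
\end{remark}

For a series RL load, the curve $\Xi$ is the counterpart of the circle in
\cite{LKSW}.

\begin{proposition}\label{prop:circle}
For the model \eqref{eq:RL}, the map $\Xi$ is injective and its values lie on
the circle with centre $M=-j\lambda/(2L)$ and radius $\lambda/(2L)$. Denoting
$a(w)=(p^2+w^2)/(2p)$, we have
\begin{equation}\label{eq:tangent}
2Lb(w)-\lambda=-2jL\big(\Xi(w)-M\big)=2La(w)\,\Xi'(w).
\end{equation}
\end{proposition}

{\it Proof.} In this case
$$\Xi(w)=\frac{\lambda w}{L(p+jw)},\qquad b(w)=\frac{\lambda p}{L(p+jw)},$$
and $\Xi'(w)=b(w)/(p+jw)$. Each of the three expressions in
\eqref{eq:tangent} equals $\lambda(p-jw)/(p+jw)$. This is an injective
function of $w$, with modulus $\lambda$. \hfill$\blacksquare$

\begin{proposition}\label{prop:unique}
Consider \eqref{eq:RL} with $T_m(\om)=T-D\om$ and $D>0$. Let $F(w_e)=0$ and
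denote
$$\gamma=\frac{\lambda^2}{RD},\qquad\rho=\frac{p}{\sqrt{p^2+w_e^2}}.$$
Then $w_e$ is the only zero of $F$ if and only if
\begin{equation}\label{eq:exact}
\gamma\rho(1-\rho)<2\quad\text{or}\quad(\gamma,\rho)=(8,\tfrac12).
\end{equation}
\end{proposition}

{\it Proof.} With $y=w_e/p$ and $v=\nu/p$, we have
$$\frac{\mu(\nu)}{D}=1+\gamma\rho^2\,\frac{1-yv}{1+v^2}.$$
If $y=0$, then $\rho=1$ and $\mu>0$. Otherwise, the minimum of this expression
is $1-\gamma\rho(1-\rho)/2$, and it is attained only at $v=(1+1/\rho)/y$. This
point equals $y$ if and only if $\rho=1/2$. If the minimum is negative, then
$\mu$ has two distinct zeros. Hence, $\mu$ has no zero other than $w_e$
precisely when \eqref{eq:exact} holds. \hfill$\blacksquare$

\section{Stability when the equilibrium point is unique}\label{sec4}

We need the complex version of the KYP lemma, see \cite[Ch.~1]{YLG}. Let $A$
be Hurwitz, let $(A,b)$ be controllable, and let $q$ be a Hermitian form on
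$\C^n\times\C$ such that
\begin{equation}\label{eq:fdi}
q\big((j\nu I-A)^{-1}b,\,1\big)\ge0\qquad\forall\,\nu\in\R.
\end{equation}
Then there is a matrix $P=P^*$ such that the Hermitian form
\begin{equation}\label{eq:N}
N(\xi,u)=q(\xi,u)-2\re\big[\xi^*P(A\xi+bu)\big]
\end{equation}
is nonnegative. If \eqref{eq:fdi} is strict for every $\nu$ and $q(0,1)>0$,
then $P$ can be chosen so that $N$ is positive definite.

\begin{theorem}\label{thm:A}
Let Assumption~\ref{ass1} hold. The system \eqref{eq:model} has a globally
asymptotically stable equilibrium point if and only if the equation
\begin{equation}\label{eq:balance}
Dw+\lambda^2w\re Y(jw)=T
\end{equation}
has exactly one real solution $w_e$. If this solution is simple, i.e.,
$F'(w_e)\neq0$, then the equilibrium point is globally exponentially stable.
\end{theorem}

{\it Proof.} The necessity is clear, since every solution of
\eqref{eq:balance} gives an equilibrium point. Assume that $w_e$ is the only
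solution. Then $F$ is negative to the left of $w_e$ and positive to the right.
Therefore, $\mu$ from \eqref{eq:mu} satisfies
\begin{equation}\label{eq:mupos}
\mu(\nu)>0\ \text{ for }\nu\ne w_e,\qquad\mu(w_e)=F'(w_e)\ge0.
\end{equation}
We take $b=b(w_e)$ and
$$q(\xi,u)=D|u|^2+\lambda\re(\bar u\,C\xi).$$
The left-hand side of \eqref{eq:fdi} is then $\mu(\nu)$. By
Proposition~\ref{prop:chord} and the KYP lemma, we obtain $P$ such that
$N\ge0$. Taking $u=0$ we see that $A^*P+PA\le0$, whence $P\ge0$.

Let $\tx,\tom$ be as in \eqref{eq:err}, with $w=w_e$, and define
$$W=\tx^*P\tx+\tfrac12J\tom^2.$$
Since $\tx^*P\tx$ is real, the term $-j\om\tx$ in \eqref{eq:err} does not
contribute to $\dot W$. Thus, along every trajectory,
\begin{equation}\label{eq:Wdot}
\dot W=-N(\tx,\tom)\le0.
\end{equation}
If $F'(w_e)\ne0$, then we can choose $N$ positive definite. In this case
$P>0$, and \eqref{eq:Wdot} gives global exponential stability.

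We return to the general case. From \eqref{eq:Wdot} we get
$J\tom(t)^2\le2W(0)$. Together with \eqref{eq:iss}, this shows that the
equilibrium point is Lyapunov stable and that all the trajectories are
bounded. By the invariance principle, it remains to show that a trajectory
which is bounded on $\R$ and satisfies $N(\tx,\tom)\equiv0$ is the equilibrium
point.

For such a trajectory, $\zeta$ and $u$ from \eqref{eq:stat} satisfy
$N(\zeta,u)\equiv0$, because $N$ is Hermitian. Since $N\ge0$, its zero set is
a subspace $\mathcal K$ of $\C^n\times\C$. Since $N(0,1)=D>0$, there is a row
vector $K$ such that $u=K\zeta$ on $\mathcal K$. Hence
$\dot\zeta=(A+bK)\zeta$. A solution of this equation that is bounded on $\R$
is a finite sum over distinct real frequencies:
$$\zeta(t)=\sum_\nu e^{j\nu t}\zeta_\nu,\qquad
j\nu\zeta_\nu=A\zeta_\nu+bu_\nu,\qquad u_\nu=K\zeta_\nu.$$
The exponentials are linearly independent, so that each $(\zeta_\nu,u_\nu)$ is
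in $\mathcal K$. Substituting into \eqref{eq:N}, we get
$$0=N(\zeta_\nu,u_\nu)=\mu(\nu)|u_\nu|^2.$$
By \eqref{eq:mupos}, $u(t)=\alpha e^{jw_et}$ for some $\alpha\in\C$. Then
$$\frac{\dd}{\dd t}e^{j(\theta-w_et)}=j\tom\,e^{j(\theta-w_et)}=j\alpha.$$
The function being differentiated is bounded, so that $\alpha=0$. Thus
$\tom\equiv0$. All the $u_\nu$ are zero, hence so are all the $\zeta_\nu$, and
$\tx\equiv0$. \hfill$\blacksquare$

\begin{remark}
The inertia does not appear in \eqref{eq:balance}. To decide GAS it is enough
to intersect the steady-state torque curve $h$ with the droop line. This
remains true if the load contains lightly damped resonant circuits.
\end{remark}

\begin{remark}\label{rmk:energy}
For a series RL load, the shifted energy is
$\frac12L|\ti|^2+\frac12J\tom^2$, where $\ti=i-\Xi(w_e)$. Its derivative is
$$-R|\ti|^2-D\tom^2+\tom\,\langle-jL\Xi(w_e),\ti\rangle.$$
This is negative definite if and only if $L^2|\Xi(w_e)|^2<4RD$, which is the
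type of condition found in \cite{Caliskan}. Equivalently,
\begin{equation}\label{eq:old}
\gamma(1-\rho^2)<4.
\end{equation}
The exact condition \eqref{eq:exact} allows values of $\gamma$ that are larger
by the factor $(1+\rho)/(2\rho)$, which is unbounded as $w_eL/R\to\infty$. We
have GAS for every torque $T$ if and only if $\gamma\le8$, while
\eqref{eq:old} gives this only for $\gamma\le4$.
\end{remark}

\section{Convergence for a series RL load}\label{sec5}

In this section we study \eqref{eq:RL} without assuming that the equilibrium
point is unique. The prime mover may now be nonlinear.

\begin{mdframed}
\begin{assumption}\label{ass2}
We have $L,R,J,\lambda>0$. The function $T_m:\R\to\R$ is locally Lipschitz and
nonincreasing.
\end{assumption}
\end{mdframed}

This covers a constant torque, as well as a frequency droop with dead-band and
saturation. We now put $F=h-T_m$, which agrees with the earlier definition if
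$T_m(\om)=T-D\om$. Recall $a(w)$ from Proposition~\ref{prop:circle}. For
$z=(i,\om)$ and $w\in\R$ we define
\begin{equation}\label{eq:Phi}
\Phi(w)=\int_0^w\frac{F(\nu)}{a(\nu)}\,\dd\nu,
\end{equation}
$$U(z,w)=L|i-\Xi(w)|^2+\tfrac12J(\om-w)^2+\Phi(w).$$

\begin{proposition}\label{prop:U}
Let Assumption~\ref{ass2} hold and let $w\in\R$ be constant. Denote
$\ti=i-\Xi(w)$ and $\tom=\om-w$. Along the trajectories of \eqref{eq:RL},
\begin{equation}\label{eq:Udot}
\frac{\dd U}{\dd t}\le-2R|\ti|^2-Ja(w)\tom^2
-a(w)\tom\,\frac{\partial U}{\partial w}.
\end{equation}
\end{proposition}

{\it Proof.} As in \eqref{eq:err}, we have
\begin{align*}
L\frac{\dd\ti}{\dd t}&=-(R+j\om L)\ti+Lb(w)\tom,\\
J\dot{\tom}&=-F(w)+T_m(\om)-T_m(w)-\lambda\re\ti.
\end{align*}
Since $\tom\,[T_m(\om)-T_m(w)]\le0$, it follows that
$$\frac{\dd U}{\dd t}\le-2R|\ti|^2
+\tom\big[\langle2Lb(w)-\lambda,\ti\rangle-F(w)\big].$$
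On the other hand,
$$\frac{\partial U}{\partial w}=-2L\langle\Xi'(w),\ti\rangle-J\tom
+\frac{F(w)}{a(w)}.$$
By \eqref{eq:tangent}, the last square bracket equals
$-a(w)\big(J\tom+\partial U/\partial w\big)$, and \eqref{eq:Udot} follows.
\hfill$\blacksquare$

\begin{remark}
The magnetic term in $U$ is twice the physical one. With the physical weight,
the cross term contains the vector $-jL\Xi(w)$, see Remark~\ref{rmk:energy}.
Doubling the weight replaces it with $-2jL(\Xi(w)-M)$, which is tangent to the
circle. This is why the cross term can be removed by sliding the reference
point along the circle.
\end{remark}

The last term in \eqref{eq:Udot} vanishes if $w$ minimizes $U(z,\cdot)$. This
suggests the Lyapunov function
\begin{equation}\label{eq:V}
V(z)=\min_{w\in\R}U(z,w).
\end{equation}

\begin{theorem}\label{thm:B}
Consider the model \eqref{eq:RL}, under Assumption~\ref{ass2}.

(a) Every bounded trajectory tends to the set of equilibrium points. If the
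zeros of $F$ are isolated, then it converges to one equilibrium point.

(b) If $T_m$ takes both positive and negative values, then every trajectory is
bounded.

In particular, if $T_m(\om)=T-D\om$ with $D>0$, then every trajectory
converges to an equilibrium point.
\end{theorem}

{\it Proof.} (a) Since $h(w)$ has the sign of $w$, we have $F(w)\ge-T_m(0)$
for $w\ge0$ and $F(w)\le-T_m(0)$ for $w\le0$. The integral of $1/a$ over
$[0,\infty)$ is $\pi$, so that $\Phi\ge-\pi|T_m(0)|$. Hence
$U(z,w)\to\infty$ as $|w|\to\infty$, uniformly for $z$ in bounded sets. It
follows that the minimum in \eqref{eq:V} is attained and that $V$ is
continuous. For the same reason, the function
$$d(z)=\min_{w\in\R}\Big\{2R|i-\Xi(w)|^2+\tfrac12Jp\,(\om-w)^2\Big\}$$
is continuous. It is nonnegative, and it vanishes exactly on the curve
$\Gamma=\{(\Xi(w),w)\,|\,w\in\R\}$.

Fix a time $t$ and a minimizer $w$ of $U(z(t),\cdot)$, so that
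$\partial U/\partial w=0$ at $(z(t),w)$. We have
$V(z(t+\tau))\le U(z(t+\tau),w)$ for $\tau\ge0$, with equality at $\tau=0$.
By \eqref{eq:Udot} and $a(w)\ge p/2$, the upper right Dini derivative of
$V(z(t))$ is at most $-d(z(t))$. Therefore, for $t_1\le t_2$,
\begin{equation}\label{eq:Vdec}
V(z(t_2))+\int_{t_1}^{t_2}d(z(t))\,\dd t\le V(z(t_1)).
\end{equation}

The limit set of a bounded trajectory is nonempty, compact, connected and
invariant. By \eqref{eq:Vdec}, $V$ is constant on it. Applying
\eqref{eq:Vdec} to the trajectories inside the limit set, we see that this set
is contained in $\Gamma$. At every point of $\Gamma$ we have $\dd i/\dd t=0$.
Hence, on a trajectory contained in $\Gamma$, the current $i=\Xi(\om)$ is
constant, and since $\Xi$ is injective, $\om$ is also constant. Thus, the
limit set consists of equilibrium points. If these are isolated, then it is a
single point.

(b) Since $T_m$ is nonincreasing and takes both signs, there are
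$c,\varepsilon>0$ such that $\om T_m(\om)\le c-\varepsilon|\om|$ for all
$\om$. The energy $E=\frac12L|i|^2+\frac12J\om^2$ satisfies
$$\dot E=-R|i|^2+\om T_m(\om)\le c-R|i|^2-\varepsilon|\om|,$$
which is negative outside a compact set. \hfill$\blacksquare$

\smallskip
If $T_m(\om)=T-D\om$, then $(p^2+w^2)F(w)$ is a cubic polynomial, so that
there are at most three equilibrium points. Moreover,
$$\Phi(w)=Dp\log\Big(1+\frac{w^2}{p^2}\Big)
+\frac{\lambda^2w^2}{L(p^2+w^2)}-2T\arctan\frac wp.$$

\begin{corollary}\label{cor:three}
Consider \eqref{eq:RL} with $T_m(\om)=T-D\om$ and $D>0$. Assume that $F$ has
three zeros $w_1<w_2<w_3$, and denote $z_k=(\Xi(w_k),w_k)$. Then $z_1$ and
$z_3$ are asymptotically stable, $z_2$ is unstable, and almost every
trajectory converges to $z_1$ or to $z_3$. If
\begin{equation}\label{eq:basin}
U(z(0),w)<\Phi(w_2)
\end{equation}
for some $w<w_2$, then $z(t)\to z_1$. If \eqref{eq:basin} holds for some
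$w>w_2$, then $z(t)\to z_3$.
\end{corollary}

{\it Proof.} The three zeros are simple. Hence $F'(w_2)<0$, and $w_1$ is the
only minimizer of $\Phi$ on $(-\infty,w_2]$. Define
$$V_1(z)=\min_{w\le w_2}U(z,w),\qquad\Omega=\{z\,|\,V_1(z)<\Phi(w_2)\}.$$
For $z\in\Omega$ the minimum is not attained at $w_2$, because
$U(z,w_2)\ge\Phi(w_2)$. Thus $\partial U/\partial w=0$ at every minimizer. As
in the proof of Theorem~\ref{thm:B}, $V_1$ is nonincreasing in $\Omega$, so
that $\Omega$ is forward invariant. Since $z_1\in\Omega$ is the strict minimum
point of $V_1$, it is Lyapunov stable.

A trajectory starting in $\Omega$ converges to an equilibrium point
$z_e\in\Omega$. Let $w<w_2$ be a minimizer in the definition of $V_1(z_e)$.
Applying \eqref{eq:Udot} to the constant trajectory $z_e$, we get
$z_e=(\Xi(w),w)$, so that $z_e=z_1$. The argument for $z_3$ is symmetric.

Let $\mathcal A$ be the real $3\times3$ Jacobian matrix of \eqref{eq:RL} at
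$z_2$. A Schur complement computation gives
$$\det(-\mathcal A)=(p^2+w_2^2)F'(w_2)/J<0,$$
so that $\mathcal A$ has a positive eigenvalue and $z_2$ is unstable. By the
centre-stable manifold theorem \cite[Theorem~III.7]{Shub}, every trajectory
that converges to $z_2$ eventually lies in a fixed $C^1$ submanifold of
dimension at most two. The preimages of this submanifold under the flow, at
integer times, have measure zero. All the other trajectories converge to $z_1$
or to $z_3$, by Theorem~\ref{thm:B}. \hfill$\blacksquare$

\begin{remark}
Suppose that the machine is in steady state at a speed $w_0<w_2$ when its
torque is changed to the value $T$. Then $U(z(0),w_0)=\Phi(w_0)$, and the
machine converges to $z_1$ if $\Phi(w_0)<\Phi(w_2)$. This is an equal area
criterion for the torque-speed curves, with the weight $1/a$. It holds for
every inertia.
\end{remark}

\begin{remark}
If $\om$ is interpreted as the slip frequency, then \eqref{eq:RL} with a
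constant $T_m$ is the induction motor model from \cite{Leonov}.
Theorem~\ref{thm:B}(a) shows that its bounded trajectories converge without
any restriction on the inertia.
\end{remark}

\section{Oscillations with a parallel RL load}\label{sec6}

It is natural to ask if the convergence in Theorem~\ref{thm:B} holds for every
passive load. One more inductor is enough to destroy it.

\begin{proposition}\label{prop:C}
There is a system \eqref{eq:model}, satisfying Assumption~\ref{ass1}, whose
load is a resistor in parallel with an inductor, and which has a nonconstant
periodic solution.
\end{proposition}

{\it Proof.} We take $\lambda=1$ and $Y(s)=\sum_{k=1}^2c_k/(s+r_k)$, with
$(c_1,r_1)=(4,0.1)$ and $(c_2,r_2)=(1,6)$. Then
$$\frac1{Y(s)}=0.2s+R_s+\frac{R_1s}{s+4.82},$$
where $R_s=6/241$ and $R_1=0.256-R_s>0$. The last term is the impedance of the
resistor $R_1$ in parallel with the inductor $R_1/4.82$.

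We linearize \eqref{eq:err} at an equilibrium point with speed $w$. The
characteristic polynomial is $J^{-1}\chi(s)\prod_k[(s+r_k)^2+w^2]$, where
$\chi(s)=Js+D+G(s)$ and
$$G(s)=\sum_k\frac{c_kr_k(r_ks+r_k^2-w^2)}{(r_k^2+w^2)[(s+r_k)^2+w^2]}.$$
Denoting $\Delta_k=(r_k^2+w^2-\nu^2)^2+4r_k^2\nu^2$, we have
\begin{align*}
\re G(j\nu)&=\sum_k\frac{c_kr_k(r_k^2-w^2+\nu^2)}{\Delta_k},\\
\im G(j\nu)&=\sum_k\frac{c_kr_k^2\nu(3w^2-r_k^2-\nu^2)}{(r_k^2+w^2)\Delta_k}.
\end{align*}
We choose $w=2$. At $\nu=1$ we get $\Delta_1=9.1001$, $\Delta_2=1665$ and
\begin{align*}
D&:=-\re G(j)=\frac{1.196}{9.1001}-\frac{198}{1665}\approx0.0125>0,\\
J_0&:=-\im G(j)=\frac1{74}-\frac{0.4396}{4.01\cdot9.1001}\approx0.00147>0.
\end{align*}
We take $T=2D+h(2)$, so that $w=2$ is an equilibrium speed for every $J$. For
$J=J_0$ we have $\chi(\pm j)=0$. No other integer multiple of $j$ is an
eigenvalue. Indeed, $G(0)=0.12-1.596/16.0801>0$, and $\re G(j\nu)>0$ for
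$|\nu|\ge2$. Moreover,
$$\im\chi'(j)=-\frac{\dd}{\dd\nu}\re G(j\nu)\Big|_{\nu=1}
=2\sum_k\frac{c_kr_k(r_k^4-22r_k^2+9)}{\Delta_k^2},$$
and both terms of the sum are positive. Hence, the eigenvalue $j$ is simple,
and its continuation $s(J)$ satisfies
$$\re s'(J_0)=-\im\chi'(j)/|\chi'(j)|^2\ne0.$$
These are the hypotheses of the Hopf bifurcation theorem, see
\cite{Crandall}. It yields nonconstant periodic solutions for some values of
$J$ in every neighbourhood of $J_0$. \hfill$\blacksquare$

\begin{remark}
By Theorem~\ref{thm:A}, this system must have other equilibrium points.
Indeed, $T\approx0.525$ and $F(0)<0<F(0.1)$.
\end{remark}

\section{Numerical Examples}\label{sec7}

\subsection{A short-circuited synchronverter}

We take the parameters of the low-voltage synchronverter in \cite{LKSW}:
$R=1.875\,\Omega$, $L=56.75$\,mH and $m=3.5$\,H. We hold the field current at
$0.54$\,A and short-circuit the terminals. Thus $\lambda=1.89$\,Wb and
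$p=33.04$\,rad/sec. For each $D$, we choose $T$ so that $w_e=100\pi$\,rad/sec,
which gives $\rho=0.1046$.

The energy condition \eqref{eq:old} requires
$D>0.471$\,N$\cdot$m/(rad/sec). By Theorem~\ref{thm:A} and
Proposition~\ref{prop:unique}, the exact threshold for GAS is
$0.0892$\,N$\cdot$m/(rad/sec), about $5.3$ times smaller. Below this threshold
there are other equilibrium points, but by Theorem~\ref{thm:B} there are still
no sustained oscillations.

\subsection{A bistable generator}

In normalized units, let $L=R=D=1$, $\lambda^2=10$ and $T=6$. The equation
\eqref{eq:balance} becomes $(w-1)(w-2)(w-3)=0$. We have
$$\Phi(1)\approx-3.7316,\quad\Phi(2)\approx-3.6763,\quad\Phi(3)\approx-3.6860.$$
For every $J>0$, all the trajectories converge, and for almost all of them the
final speed is $1$ or $3$. Taking $w=1$ in \eqref{eq:basin}, we see that the
region of attraction of the low speed equilibrium point contains the ellipsoid
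$$|i-\Xi(1)|^2+\tfrac12J(\om-1)^2<0.055.$$

\section{Conclusions}\label{sec8}

We have shown that an islanded SG with constant field current and a passive
linear load is globally asymptotically stable exactly when its equilibrium
point is unique. With a series RL load, all the trajectories converge even if
there are several equilibrium points, while a parallel RL load can cause
sustained oscillations. The proofs use the curve of steady states at frozen
speed, and they impose no restriction on the inertia. They depend on the
rotational symmetry of the machine and of the load. Salient poles, rotor
circuit dynamics and islands with several machines are not covered.

\begin{thebibliography}{99}

\bibitem{Zhong} Q.-C. Zhong and G. Weiss, ``Synchronverters: Inverters that
mimic synchronous generators,'' {\em IEEE Trans. Ind. Electron.}, vol.~58,
2011.

\bibitem{Fiaz} S. Fiaz, D. Zonetti, R. Ortega, J.~M.~A. Scherpen and A.~J.
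van der Schaft, ``A port-Hamiltonian approach to power network modeling and
analysis,'' {\em Eur. J. Control}, vol.~19, 2013.

\bibitem{Caliskan} S.~Y. Caliskan and P. Tabuada, ``Compositional transient
stability analysis of multimachine power networks,'' {\em IEEE Trans. Control
Netw. Syst.}, vol.~1, 2014.

\bibitem{Schaft} A.~J. van der Schaft and T. Stegink, ``Perspectives in
modeling for control of power networks,'' {\em Annu. Rev. Control}, vol.~41,
2016.

\bibitem{Monshizadeh} N. Monshizadeh, P. Monshizadeh, R. Ortega and A.~J. van
der Schaft, ``Conditions on shifted passivity of port-Hamiltonian systems,''
{\em Syst. Control Lett.}, vol.~123, 2019.

\bibitem{Khoda} M. Khodabakhshloo, E.~L. Ratnam and I.~R. Petersen,
``Equilibrium points and stability of synchronous machine systems,''
arXiv:2605.04788, 2026.

\bibitem{Leonov} G.~A. Leonov and N.~V. Kondrat'eva, {\em Stability Analysis
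of Alternating Current Electrical Machines} (in Russian). St.~Petersburg Univ.
Press, 2009.

\bibitem{Barabanov} N. Barabanov, J. Schiffer, R. Ortega and D. Efimov,
``Conditions for almost global attractivity of a synchronous generator
connected to an infinite bus,'' {\em IEEE Trans. Autom. Control}, vol.~62,
2017.

\bibitem{Natarajan} V. Natarajan and G. Weiss, ``Almost global asymptotic
stability of a grid-connected synchronous generator,'' {\em Math. Control
Signals Syst.}, vol.~30, 2018.

\bibitem{LKSW} P. Lorenzetti, Z. Kustanovich, S. Shivratri and G. Weiss, ``The
equilibrium points and stability of grid-connected synchronverters,''
{\em IEEE Trans. Power Syst.}, vol.~37, 2022; arXiv:2103.07952.

\bibitem{Saberi} A. Saberi and H. Khalil, ``Quadratic-type Lyapunov functions
for singularly perturbed systems,'' {\em IEEE Trans. Autom. Control}, vol.~29,
1984.

\bibitem{Moreau} J.~J. Moreau, ``Proximit\'e et dualit\'e dans un espace
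hilbertien,'' {\em Bull. Soc. Math. France}, vol.~93, 1965.

\bibitem{YLG} V.~A. Yakubovich, G.~A. Leonov and A.~Kh. Gelig, {\em Stability
of Stationary Sets in Control Systems with Discontinuous Nonlinearities}.
World Scientific, 2004.

\bibitem{Shub} M. Shub, {\em Global Stability of Dynamical Systems}. Springer,
1987.

\bibitem{Crandall} M.~G. Crandall and P.~H. Rabinowitz, ``The Hopf bifurcation
theorem in infinite dimensions,'' {\em Arch. Rational Mech. Anal.}, vol.~67,
1977.

\end{thebibliography}

\end{document}
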